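\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\title{A Cobham theorem for mix-automatic sequences:\\
loop scales and the rigidity of state-dependent bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A mix-automaton reads an integer digit by digit, starting at the least
significant end, in a base that depends on its current state.
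\citet{EGH} asked whether Cobham's theorem extends to the sequences computed
in this way, and under what notion of multiplicative independence. We show
that it does. Call the product of the bases along a closed path a \emph{loop
scale}. If two mix-automata have no loop scale in common, then every sequence
computed by both is ultimately periodic. In particular, two finite sets of
bases admit no common aperiodic sequence if and only if the multiplicative
monoids they generate intersect trivially. The proof builds on an idea from
sequence prediction \citep{KosoyIII}: exponentially many paths can be handled
together by grouping them according to their polylogarithmically many scales.
\end{abstract}

\section{Introduction}

Section~\ref{sec:problem} describes the problem and earlier work on it.
Section~\ref{sec:results} describes our results.

\subsection{Introduction to the Problem}
\label{sec:problem}

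A sequence is $k$-automatic when a finite automaton can compute its $n$-th
symbol from the base-$k$ digits of $n$. \citet{Cobham} proved that this
property depends strongly on the base: a sequence that is automatic in two
multiplicatively independent bases is ultimately periodic.

\citet{GEHKM} introduced a wider class while studying recursive stream
definitions that interleave streams with several different arities. In the
corresponding automata, each state chooses the base of the next digit. The
resulting sequences are called \emph{mix-automatic}. They were investigated by
\citet{EGH}, and have recently reappeared in online prediction
\citep{KosoyII}. One of the three closing questions of \citet{EGH} is whether
Cobham's theorem can be generalized to them, using a suitable notion of
multiplicative independence for the automata that determine the bases.

A full answer should (i) allow state-dependent bases in both automata, (ii)
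assume nothing further about the sequence, and (iii) specialize to Cobham's
theorem when the bases are constant. The existing generalizations meet (iii),
but do not meet (i) and (ii) together.

\citet{Bes} extended Cobham's theorem to Pisot numeration systems, and
\citet{Durand} extended it to substitutions. These results concern morphic
sequences, whose subword complexity is at most quadratic. Mix-automatic
sequences can have subword complexity exceeding any given polynomial
\citep{EGH}, so restricting to morphic sequences gives up (ii).

Another line of work treats regular sequences \citep{Bell} and power series
satisfying Mahler equations \citep{AB,SS}. There, each of the two equations
involves a single radix. The equations of a mix-automaton involve several
radices at once, so these results do not provide (i).

The short proof of Cobham's theorem by \citet{Krebs} uses the fact that a
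$k$-automatic sequence has boundedly many distinct aligned blocks of length
$k^j$. This has no direct counterpart under (i), since neighbouring positions
may be read in different successions of bases.

\subsection{Introduction to the Results}
\label{sec:results}

We answer the question affirmatively. The \emph{scale} of a path in a
mix-automaton is the product of the bases along it. We call two automata
\emph{independent} if no integer is the scale of a nonempty closed path in
both. Theorem~\ref{thm:main} states that a sequence computed by two
independent mix-automata is ultimately periodic.

No connectivity or coprimality is assumed. For example, the theorem applies
when one automaton uses the bases $2,6$ and the other uses $3,18$, although
these pairs generate the same multiplicative group. At the level of sets of
bases, the condition is also necessary (Corollary~\ref{cor:bases}).

The main tool comes from the predictor of \citet{KosoyIII}. That algorithm
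faces an unknown succession of bases, with exponentially many possibilities.
It assigns mass to them by a random walk, and stores one table of arithmetic
subsequences for each scale. This is economical because only
$(\log X)^{O(1)}$ scales lie below $X$. We use the same grouping to prove
rigidity. In a window of length $X$, a mix-automaton sorts the positions into
polylogarithmically many groups with equal subsequences. Two independent
automata do this with different moduli, and comparing the two groupings
produces short linear recurrences. This gives periodicity outside a small
$p$-adic exceptional set. A second argument, which also begins by grouping
paths by scale, shows that the exceptional set is empty. Cobham's theorem
itself is not used.

\section{Setting}

\subsection{Preliminaries and Notation}

We write $\N=\{0,1,\dots\}$ and $[m]=\{0,\dots,m-1\}$. Sequences are maps
$\N\to\Sigma$, where the finite alphabet $\Sigma$ is identified with a set of
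positive integers. A sequence is \emph{aperiodic} if it is not ultimately
periodic. The $p$-adic valuation is $v_p$. For a set $T$ of primes, a positive
integer is \emph{$T$-smooth} if all its prime factors lie in $T$. For a finite
set $R\subseteq\{2,3,\dots\}$, $R^!$ is the multiplicative monoid generated by
$R$. Implied constants may depend on the sequences and automata under
discussion.

An \emph{index map} is a map $f(n)=mn+b$ with integers $m\ge1$ and $b\in[m]$.
Its \emph{slope} is $m$ and its \emph{class} is $b+m\Z$. Index maps are closed
under composition. If the class of $f'$ is contained in that of $f$, then
$f'=f\circ f''$ for an index map $f''$. When $m\ge2$, the \emph{centre} of $f$
is its fixed point $-b/(m-1)$. This is a rational number between $-1$ and $0$
whose denominator is coprime to $m$.

A \emph{section} of a sequence $y$ is a sequence $y\circ f$, where $f$ is an
index map. A \emph{symmetry} of $y$ is an index map $g$ of slope at least $2$
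with $y\circ g=y$.

\subsection{Mix-Automata}

\begin{definition}
\label{def:automaton}
A \emph{mix-automaton} is a tuple $A=(Q,q_0,\beta,\delta)$. Here $Q$ is a
finite set of states, all reachable from $q_0\in Q$. Each state $q$ has an
integer base $\beta(q)\ge2$ and a successor $\delta(q,i)$ for each digit
$i\in[\beta(q)]$. We say that $A$ \emph{computes} $x$ if there are sequences
$(x_q)_{q\in Q}$ with $x_{q_0}=x$ and
\begin{equation}
\label{eq:computes}
x_q(\beta(q)n+i)=x_{\delta(q,i)}(n)
\qquad(q\in Q,\ i\in[\beta(q)],\ n\in\N).
\end{equation}
A sequence is \emph{$R$-adic mix-automatic} if it is computed by a
mix-automaton whose bases all lie in $R$.
\end{definition}

Thus the output of a state $q$ is $x_q(0)$. The edge $(q,i)$ carries the index
map $n\mapsto\beta(q)n+i$. A path $w$ from $q$ to $q'$ carries the composition
$f_w$ of the maps of its edges, with the first edge outermost, and
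$x_q\circ f_w=x_{q'}$. The \emph{scale} $m_w$ is the slope of $f_w$. The
\emph{random path} chooses each digit uniformly, and so begins with $w$ with
probability $1/m_w$. A \emph{loop} at $q$ is a nonempty path from $q$ to $q$,
not necessarily simple. Its index map is a symmetry of $x_q$.

\subsection{The Independence Criterion}

\begin{definition}
\label{def:independent}
Let $\Lambda(A)$ be the set of scales of the loops of $A$. Two mix-automata
$A,A'$ are \emph{independent} if $\Lambda(A)\cap\Lambda(A')=\emptyset$.
\end{definition}

The set $\Lambda(A)$ is closed under positive powers. Independence therefore
means that every element of $\Lambda(A)$ is multiplicatively independent of
every element of $\Lambda(A')$. For constant bases, this is Cobham's
hypothesis.

Independence depends only on the numeration systems. Indeed, suppose two
automata offer the same base after every digit word. A loop of one, repeated
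often enough, eventually traces a loop of the other. So every loop scale of
one has a power that is a loop scale of the other.

In \citep{EGH}, the automaton has an output function $\lambda:Q\to\Sigma$ and
reads no leading zeros, so \eqref{eq:computes} may fail when $n=i=0$. This
makes no difference here. Replace $Q$ by $Q\times\Sigma$, and let the second
coordinate remember the output after the last nonzero digit, starting from
$\lambda(q_0)$. The new automaton satisfies \eqref{eq:computes} and has no new
loop scales.

\section{Paths and Scales}
\label{sec:scales}

This section collects the facts we need about a single automaton. The proofs
that are not given here appear in Appendix~\ref{app:scales}.

\subsection{Sections and Cuts}

\begin{lemma}[Sections]
\label{lem:sections}
If $A$ computes $x$, then every section of $x$ is computed by a mix-automaton
$A_1$ whose bases are among those of $A$ and which satisfies
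$\Lambda(A_1)\subseteq\Lambda(A)$.
\end{lemma}

A \emph{terminal component} is a strongly connected component that no edge
leaves. Started at any of its states, it is a strongly connected mix-automaton
computing a section of $x$.

Let $R$ be the set of bases of $A$, and let $r=\max R$. For $X\ge2$, the
\emph{cut at $X$} consists of the paths from $q_0$ that have scale at least
$X$, while their proper prefixes do not. Their classes partition $\Z$ and
their scales lie in $[X,rX)$. In particular, the cut contains at least $X$
paths. The number of their scales is much smaller, because
\begin{equation}
\label{eq:count}
|\{m\in R^!:m\le Y\}|\le(1+\log_2Y)^{|R|}\qquad(Y\ge1).
\end{equation}
This is the fragment count of \citet{KosoyIII}. It holds because each element
of $R$ occurs at most $\log_2Y$ times in a product bounded by $Y$.

\begin{lemma}[Many symmetries]
\label{lem:many}
Let $y$ be computed by a strongly connected mix-automaton. There is $C$ such
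that, for all large $X$:
\begin{enumerate}
\item $y$ has at least $X$ symmetries with pairwise disjoint classes and
slopes in $[X,CX]$;
\item there are $m\in[X,CX]$ and $D\subseteq[m]$ with
$|D|\ge m/(\log X)^{O(1)}$ such that $y(mn+b)=y(n)$ for all $b\in D$ and
$n\in\N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend each path of the cut at $X$ by fewer than $|Q|$ edges to a loop at
$q_0$. This gives claim 1. By \eqref{eq:count}, at least $X/(\log X)^{O(1)}$
of these loops have the same scale, which gives claim 2.
\end{proof}

\subsection{Tabular Sequences}

The next definition says that, with few exceptions, the arithmetic
subsequences starting in a window fit in a small table.

\begin{definition}
\label{def:tabular}
Let $a\ge2$ be an integer. A sequence $y$ is \emph{$a$-tabular} if for every
$\epsilon>0$ there is $c>0$ such that the following holds for all large
integers $H$. Put $M=a^{\lceil(1+\epsilon)\log_aH\rceil}$. There is a union
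$E$ of residue classes modulo $M$, of density $O(H^{-c})$, such that for every
interval $I\subseteq\N$ of length $H$, at most $(\log H)^{O(1)}$ of the
sequences
\[
(y(n+Mj))_{j\in\N},\qquad n\in I\setminus E,
\]
are distinct. The implied constants do not depend on $H$ or $I$.
\end{definition}

\begin{proposition}
\label{prop:tabular}
If $y$ is computed by a strongly connected mix-automaton $A$, then $y$ is
$a$-tabular for some $a\in\Lambda(A)$. Every section of an $a$-tabular
sequence is $a$-tabular.
\end{proposition}

\section{The Cobham Theorem}
\label{sec:main}

We now compare two automata $A,A'$. Let $P$ be the set of primes dividing at
least one of their bases. Section~\ref{sec:periodic} finds sections that are
periodic, Section~\ref{sec:singular} deals with the remaining positions, and
Section~\ref{sec:statement} combines the two.

\subsection{Periodic Sections}
\label{sec:periodic}

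The first step shows that two independent tables confine most factors of a
sequence to a subspace of small dimension.

\begin{proposition}[Windows]
\label{prop:windows}
Let $y$ be computed by a strongly connected mix-automaton. Suppose that $y$ is
$a$-tabular and $a'$-tabular, with $a,a'$ multiplicatively independent. Then
for all large $L$ there are a subspace $V\subseteq\Q^L$ and a periodic set
$B\subseteq\N$ such that:
\begin{enumerate}
\item $\dim V\le\sqrt L$;
\item $B$ has period $L^{O(1)}$ and density at most $L^{-1/3}$;
\item $(y(k),\dots,y(k+L-1))\in V$ for every $k\notin B$.
\end{enumerate}
\end{proposition}

A linear dependence between nearby windows is a linear recurrence for $y$.
Combining these recurrences over all lengths leads to the following.

\begin{proposition}
\label{prop:periodic}
If $x$ is computed by independent mix-automata $A,A'$, then $x\circ f$ is
periodic for some index map $f$ with $P$-smooth slope.
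\end{proposition}

Both propositions are proved in Appendix~\ref{app:periodic}.

\subsection{The Singular Set}
\label{sec:singular}

For $T\subseteq P$, put $G_T=\prod_{p\in T}\Z_p$, and let $G=G_P$. Rational
numbers are embedded diagonally whenever they are integral at the relevant
primes. The sets $f(G)$, for index maps $f$ with $P$-smooth slope, form a
basis of compact open subsets of $G$.

\begin{definition}
The \emph{singular set} $Z(y)\subseteq G$ is the complement of the union of
the sets $f(G)$, over all index maps $f$ with $P$-smooth slope for which
$y\circ f$ is ultimately periodic.
\end{definition}

The set $Z(y)$ is closed. By compactness, it is empty if and only if $y$ is
ultimately periodic. Since sections of ultimately periodic sequences are
ultimately periodic, every index map $f$ with $P$-smooth slope satisfies
\begin{equation}
\label{eq:pullback}
Z(y\circ f)=\{z\in G:f(z)\in Z(y)\}.
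\end{equation}

\begin{proposition}
\label{prop:singular}
If $x$ is computed by independent mix-automata $A,A'$ and $Z(x)$ has empty
interior, then $Z(x)$ is empty.
\end{proposition}

The proof is in Appendix~\ref{app:singular}. One cannot simply follow both
automata along an arbitrary singular point. For example, let
$x(n)=(v_2(n)+v_3(n))\bmod2$ for $n\ge1$, and $x(0)=0$. One automaton for $x$
reads base $2$ until it meets a nonzero digit, and then switches to base $3$.
Another does the reverse. At the singular point $0$, they use independent
bases forever. Their common loop scales appear only at other points of $Z(x)$.

\subsection{Main Result}
\label{sec:statement}

\begin{theorem}
\label{thm:main}
A sequence computed by two independent mix-automata is ultimately periodic.
\end{theorem}

\begin{proof}
Let $x$ be such a sequence, and let $f$ be an index map with $P$-smooth slope.
By Lemma~\ref{lem:sections}, Proposition~\ref{prop:periodic} applies to
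$x\circ f$, so $f(G)\not\subseteq Z(x)$. Hence $Z(x)$ has empty interior. By
Proposition~\ref{prop:singular}, it is empty.
\end{proof}

\begin{corollary}
\label{cor:bases}
For finite nonempty $R_1,R_2\subseteq\{2,3,\dots\}$, the following are
equivalent:
\begin{enumerate}
\item every sequence that is both $R_1$-adic and $R_2$-adic mix-automatic is
ultimately periodic;
\item $R_1^!\cap R_2^!=\{1\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
The loop scales of an automaton with bases in $R$ lie in $R^!\setminus\{1\}$,
so 2 implies 1 by Theorem~\ref{thm:main}. Conversely, let $k\ge2$ lie in both
monoids. The characteristic sequence $x$ of the powers of $k$ is aperiodic and
$k$-automatic. Write $k=r_1\cdots r_l$ with all $r_i\in R_1$. There are only
finitely many distinct sections of $x$ with slopes of the form
$k^jr_1\cdots r_i$. So $x$ is computed by an automaton that uses the bases
$r_1,\dots,r_l$ cyclically. The same holds for $R_2$.
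\end{proof}

Theorem~\ref{thm:main} also shows that every mix-automaton for an aperiodic
$k$-automatic sequence has a loop whose scale is a power of $k$. We do not
claim that independence is necessary for each individual pair of automata.

\textbf{Proof outline.} For Proposition~\ref{prop:windows}, we arrange windows
in a grid according to their positions modulo the two table moduli. Each row
and each column spans a space of polylogarithmic dimension, so a few random
rows span most of the grid (Section~\ref{app:windows}). The resulting
recurrences give a fixed $h$ with $y(n+h)=y(n)$ for all but $O(N^{1-c})$
values $n<N$ (Section~\ref{app:recurrences}). A scaling limit then proves
Proposition~\ref{prop:periodic} (Section~\ref{app:completion}).

For Proposition~\ref{prop:singular}, we consider pieces of coordinate planes
inside $Z(x)$ with as many free coordinates as possible. Counting paths by
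scale shows that $A$ has a loop along one of them (Section~\ref{app:planes}).
Maximality of the plane then forces $A'$ to have a loop with the same centre
and a multiplicatively dependent scale (Sections~\ref{app:symmetries} and
\ref{app:end}).

\section*{AI Disclosure}

This paper, including its proofs, was produced by an AI system. The proofs
have not been formally verified.

\appendix

\section{Proofs for Section~\ref{sec:scales}}
\label{app:scales}

\begin{proof}[Proof of Lemma~\ref{lem:sections}]
Let the section be $n\mapsto x(en+b_0)$. Use the states $(q,b)\in Q\times[e]$
reachable from $(q_0,b_0)$. The state $(q,b)$ has base $\beta(q)$ and sequence
$n\mapsto x_q(en+b)$. For a digit $i$, write $ei+b=\beta(q)b'+i'$ with
$i'\in[\beta(q)]$. Then $b'\in[e]$ and
\[
x_q\bigl(e(\beta(q)n+i)+b\bigr)=x_{\delta(q,i')}(en+b').
\]
So we let $i$ lead to $(\delta(q,i'),b')$. Every loop of this automaton
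projects to a loop of $A$ with the same scale.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tabular}]
The random path is an irreducible Markov chain with rational transition
probabilities. Its stationary edge frequencies are therefore positive
rationals. Clearing denominators gives a connected multigraph in which every
vertex has equal in-degree and out-degree. An Euler circuit of it is a loop of
$A$. Let $a$ be its scale and $\ell$ its length. The stationary means of
$v_p(\beta(q))$ and $\log\beta(q)$ are then $v_p(a)/\ell$ and $(\log a)/\ell$,
and every prime dividing a base divides $a$.

We use the standard large deviation bound for finite irreducible Markov chains
\citep[Section~3.1]{DZ}: the probability that the average of a function over
the first $t$ steps differs from its stationary mean by more than a fixed
positive amount is exponentially small in $t$. Take
$t=\lceil(1+\epsilon/2)\ell\log_aH\rceil$. With probability $1-O(H^{-c})$, the
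scale after $t$ steps is at least $H$ and divides $M$.

Let $E$ be the complement of the union of the classes of those paths in the
cut at $H$ whose scale divides $M$. It is a union of classes modulo $M$, and
has density $O(H^{-c})$. If $n\notin E$ belongs to the class of a path of the
cut with scale $m$ and last state $q$, then
\[
y(n+Mj)=y_q\bigl(\lfloor n/m\rfloor+(M/m)j\bigr).
\]
By \eqref{eq:count}, there are $(\log H)^{O(1)}$ possible pairs $(m,q)$. For
each of them, $\lfloor n/m\rfloor$ takes at most two values on an interval of
length $H$. Hence $y$ is $a$-tabular.

For a section $n\mapsto y(en+b)$, use the exceptional set $\{n:en+b\in E\}$.
It is a union of classes modulo $M$, of density at most $e$ times that of $E$.
The sequence $(y(e(n+Mj)+b))_j$ is determined by $(y(en+b+Mj))_j$. As $n$
ranges over an interval of length $H$, the points $en+b$ lie in $e$ such
intervals. This proves the second assertion.
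\end{proof}

\section{Existence of Periodic Sections}
\label{app:periodic}

\subsection{The Dimension of Windows}
\label{app:windows}

The sampling step below is a leave-one-out argument of the kind used in
learning theory \citep{HLW}.

\begin{proof}[Proof of Proposition~\ref{prop:windows}]
\emph{Parameters.} The probability vectors $(v_p(a)\log p/\log a)_p$ and
$(v_p(a')\log p/\log a')_p$ are distinct, by multiplicative independence. So
the sum $\kappa$ of their coordinatewise minima is less than $1$. Fix
$\epsilon,\tau>0$ with $(1+\epsilon)\kappa<1-2\tau$. Let $c>0$ be valid in
Definition~\ref{def:tabular} for both $a$ and $a'$. Put $H=L^e$, where $e$ is
a fixed integer with $e\tau\ge1$ and $ec\ge2$.

Let $M,E$ and $M',E'$ be the corresponding moduli and exceptional sets. Put
$d=\gcd(M,M')$ and $\bar M=\operatorname{lcm}(M,M')$. For large $L$,
\[
d=O(H^{(1+\epsilon)\kappa})\le H^{1-2\tau},\qquad \bar M=L^{O(1)}.
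\]
Apply claim 2 of Lemma~\ref{lem:many} with $X=H^{1-2\tau}$, obtaining $m$ and
$D$. Then $d\le m$ and $Lm\le H$. Let $\rho=(\log L)^{O(1)}$ bound $m/|D|$ and
the number of distinct sequences in both instances of
Definition~\ref{def:tabular}.

For $s\in\N$, put $\mathbf y(s)=(y(s+lm))_{l\in[L]}\in\Q^L$. The choice of $D$
gives
\begin{equation}
\label{eq:window}
\mathbf y(mk+b)=(y(k),\dots,y(k+L-1))\qquad(k\in\N,\ b\in D).
\end{equation}
Call $s$ \emph{ordinary} if none of the $L$ positions $s+lm$ lies in
$E\cup E'$. This depends only on $s\bmod\bar M$, and fails on a set of density
$O(LH^{-c})=O(1/L)$. For a class $u$ modulo $\bar M$, let $U_u$ be the span of
$\{\mathbf y(s):s\in u\cap\N\}$ if $u$ is ordinary, and let $U_u=0$ otherwise.

\emph{Rows and columns.} Fix a class $\gamma$ modulo $d$. By the Chinese
remainder theorem, the classes modulo $\bar M$ inside $\gamma$ are the cells
of a full rectangular grid. Its rows are the classes modulo $M$ inside
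$\gamma$, and its columns are the classes modulo $M'$ inside $\gamma$.

The spaces $U_u$ in one row span a space of dimension at most $\rho$. To see
this, we may assume that the row has an ordinary cell. Let $s_0$ be the least
nonnegative integer in the row. The positions $s_0+lm$, $l\in[L]$, avoid $E$
and lie in an interval of length $H$. So at most $\rho$ of the sequences
$(y(s_0+lm+Mj))_j$ are distinct, and the vectors $\mathbf y(s_0+Mj)$ span a
space of dimension at most $\rho$. The same bound holds for columns.

\emph{Sampling rows.} Choose $t=\lceil L^{2/5}\rceil$ rows independently and
uniformly. Let $V_\gamma$ be the sum of all the spaces in these rows, so that
$\dim V_\gamma\le t\rho$. Now fix a column and draw one more row. Among the
$t+1$ spaces selected in this column, some subfamily of at most $\rho$ spaces
spans them all. Hence at most $\rho$ of them fail to lie in the sum of the
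others. By symmetry, the last one fails to lie in $V_\gamma$ with probability
at most $\rho/(t+1)$. Averaging over columns, we can fix $V_\gamma$ so that
$U_u\subseteq V_\gamma$ for all but a fraction $\rho/(t+1)$ of the cells.

Do this for every $\gamma$. Call $s$ \emph{good} if it is ordinary and
$U_{s\bmod\bar M}\subseteq V_{s\bmod d}$. Goodness depends only on
$s\bmod\bar M$, fails on a set of density $O(\rho L^{-2/5})$, and implies
$\mathbf y(s)\in V_{s\bmod d}$.

\emph{Sampling classes.} Let $B$ be the set of $k$ such that $mk+b$ is good
for fewer than half of the $b\in D$. It has period $\bar M$. Each $k\in B$
accounts for at least $m/(2\rho)$ integers in $[mk,mk+m)$ that are not good.
So $B$ has density $O(\rho^2L^{-2/5})$, which is at most $L^{-1/3}$ for large
$L$.

For $k\notin B$, the good integers $mk+b$ with $b\in D$ occupy at least
\[
\frac{|D|}{2\lceil m/d\rceil}\ge\frac{d}{4\rho}
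\]
classes modulo $d$. This set of classes depends only on $k\bmod\bar M$. Choose
$\lceil4\rho\ln(2\bar M)\rceil$ classes modulo $d$ independently and
uniformly. They miss any one of these sets with probability at most
$1/(2\bar M)$, so some choice meets all of them. Let $V$ be the sum of the
spaces $V_\gamma$ over the chosen classes. By \eqref{eq:window}, claim 3
holds. Finally, $\dim V\le L^{2/5}(\log L)^{O(1)}\le\sqrt L$ for large $L$.
\end{proof}

\subsection{From Windows to a Fixed Period}
\label{app:recurrences}

Let $y$ be as in Proposition~\ref{prop:windows}. Say that an interval
$I\subseteq\N$ has \emph{order at most $K$} if there are $r\le K$ and
rationals $c_0,\dots,c_r$, with $c_0c_r\ne0$, such that
\[
\sum_{i=0}^rc_iy(n+i)=0\qquad\text{whenever }[n,n+r]\subseteq I.
\]
This property passes to subintervals. We use a standard propagation principle
for recurrences \citep[cf.][]{Massey}.

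\begin{lemma}
\label{lem:propagate}
Let $J\subseteq I$ be intervals. If $I$ has order at most $K$, $J$ has order
at most $K'$, and $|J|\ge K+K'$, then $I$ has order at most $K'$.
\end{lemma}

\begin{proof}
Apply the recurrence operator of $J$ to the restriction of $y$ to $I$. The
resulting finite sequence satisfies the recurrence of $I$ and vanishes at $K$
or more consecutive points. That recurrence can be solved in both directions,
so the sequence vanishes identically.
\end{proof}

\begin{lemma}
\label{lem:jumps}
There are an integer $h\ge1$ and $c>0$ such that
$|\{n<N:y(n+h)\ne y(n)\}|=O(N^{1-c})$.
\end{lemma}

\begin{proof}
Call $k$ \emph{$L$-regular} if $[k,k+L)$ has order at most $4\sqrt L$. We
first show that there is an integer $C\ge1$ such that, for all large $L$:
\begin{quote}
$(*)$ In every interval of length at least $L^C$, the fraction of integers
that are not $L$-regular is at most $5L^{-1/3}$.
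\end{quote}
Apply Proposition~\ref{prop:windows} with $2L$ in place of $L$, and put
$K=\lceil4\sqrt L\rceil$. Suppose that $k\ge K$ and that at most half of
$k-K+1,\dots,k$ lie in $B$. Then more than $\sqrt{2L}$ of the windows of
length $2L$ starting at these points lie in $V$, so they are linearly
dependent. Let $j_0\le j_1$ be the first and last starting points that occur
in a dependence with nonzero coefficient. Then $[j_0,j_1+2L)$ has order at
most $j_1-j_0\le4\sqrt L$. This interval contains $[k,k+L)$, so $k$ is
$L$-regular.

By Markov's inequality, the other $k\ge K$ lie in a set of density at most
$2L^{-1/3}$ with the same period as $B$. A periodic set fills at most twice
its density in any interval at least as long as its period. The integers $k<K$
contribute a fraction $O(L^{-1/2})$. This proves $(*)$.

Choose $L_0$ large and put $L_{j+1}=\lfloor L_j^{3/2}\rfloor$. We may assume
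that $8\sqrt{L_{j+1}}\le L_j$ for all $j$, and that $\sum_j5L_j^{-1/3}<1$. By
Lemma~\ref{lem:propagate} and induction, if $k$ is regular for each of
$L_i,\dots,L_j$, then $[k,k+L_j)$ has order at most $4\sqrt{L_i}$.

Fix $e$ such that $L_{j+e}\ge2L_j^C$ for all $j$. Suppose that $k$ is regular
for $L_j,\dots,L_{j+e}$. Then $I=[k,k+L_{j+e})$ has order at most
$4\sqrt{L_j}$. By $(*)$, the first $L_j^C$ points of $I$ include a point $k'$
that is regular for all of $L_0,\dots,L_j$. The subinterval $[k',k'+L_j)$ of
$I$ has order at most $4\sqrt{L_0}$. By Lemma~\ref{lem:propagate}, so does
$I$.

Put $K_0=\lceil4\sqrt{L_0}\rceil$. Within $I$, each block of $K_0$ consecutive
values determines the next block and the previous one. So for large $j$, the
restriction of $y$ to $I$ is periodic, with period at most $|\Sigma|^{K_0}$.
In particular, $y(k+h)=y(k)$ for $h=(|\Sigma|^{K_0})!$.

Given a large $N$, take the largest $j$ with $L_{j+e}^C\le N$. Then
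$L_j\ge N^{3c}$ for a fixed $c>0$. By $(*)$, all but $O(NL_j^{-1/3})$ of the
integers $k<N$ are regular for $L_j,\dots,L_{j+e}$.
\end{proof}

\subsection{Scaling Limits and Completion}
\label{app:completion}

\begin{lemma}
\label{lem:scaling}
Let $u$ be computed by two independent mix-automata. Suppose that
$|\{n<N:u(n+1)\ne u(n)\}|=O(N^{1-c})$ for some $c\in(0,1)$. Then $u$ is
constant outside a set of density zero.
\end{lemma}

\begin{proof}
Put $U(t)=u(\lfloor t\rfloor)$ for real $t\ge0$. Let $b$ be a loop scale of
either automaton. There are index maps $f,g$, with $g$ of slope $b$, such that
$u\circ f\circ g=u\circ f$. For each $t$ there is $n$ with $f(n)=t+O(1)$, and
then $f(g(n))=bt+O(1)$. Hence $U(bt)=U(t)$ unless $u$ changes value within
bounded distance of $t$ or of $bt$. It follows that
\begin{equation}
\label{eq:dilation}
\int_0^N|U(bt)-U(t)|\,dt=O(N^{1-c}).
\end{equation}
Take loop scales $b,b'$, one from each automaton. By \eqref{eq:dilation}, the
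functions $U(b^jt)$ converge in $L^1_{\mathrm{loc}}[0,\infty)$ to a function
invariant under dilation by both $b$ and $b'$. These generate a dense subgroup
of $\mathbb R_{>0}$, and dilation acts continuously on $L^1_{\mathrm{loc}}$.
So the limit is a constant $\lambda$. Thus
$\sum_{n<b^j}|u(n)-\lambda|=o(b^j)$. Since $u$ takes finitely many values, the
lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:periodic}]
Pass from $x$ to the sequence of a state in a terminal component of $A'$. By
Proposition~\ref{prop:tabular}, it is $a'$-tabular for some
$a'\in\Lambda(A')$. Use Lemma~\ref{lem:sections} to obtain from $A$ an
automaton for this sequence, and pass to a state in one of its terminal
components. The resulting section $y=x\circ f$ has $P$-smooth slope and is
computed by a strongly connected automaton. It is $a'$-tabular, and it is
$a$-tabular for some $a\in\Lambda(A)$.

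Let $h$ be given by Lemma~\ref{lem:jumps}. By Lemma~\ref{lem:sections}, we can
apply Lemma~\ref{lem:scaling} to each section $n\mapsto y(hn+i)$, $i\in[h]$.
So $y$ agrees with a periodic sequence $\bar y$ outside a set of density zero.

If $g$ is a symmetry of $y$, then the periodic sequences $\bar y\circ g$ and
$\bar y$ agree outside a set of density zero, so they are equal. Suppose that
$y(n_0)\ne\bar y(n_0)$. Then $y$ and $\bar y$ differ at $g(n_0)$ for every
symmetry $g$ of $y$. By claim 1 of Lemma~\ref{lem:many}, they differ at $X$ or
more points below $C(n_0+1)X$, for every large $X$. This is a contradiction,
so $y=\bar y$.
\end{proof}

\section{Removing the Singular Set}
\label{app:singular}

This appendix proves Proposition~\ref{prop:singular}. We assume that $x$ is
computed by independent automata $A,A'$, and that $Z(x)$ is nonempty and has
empty interior. We will derive a contradiction.

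Throughout, all index maps have $P$-smooth slopes, and ``section'' means a
section of $x$ by such a map. By \eqref{eq:pullback}, the singular set of
every section has empty interior. A point $z\in G$ determines an infinite path
in each of our automata: at a state $q$, take the digit
$i\equiv z\pmod{\beta(q)}$ and continue with $(z-i)/\beta(q)$. This path
begins with $w$ exactly when $z\in f_w(G)$. For Haar-random $z$, it is the
random path.

\subsection{Orbits and Thinness}

We begin with a classical fact about $p$-adic units.

\begin{lemma}
\label{lem:orbits}
Let $S\subseteq P$, and let $\gamma\ne1$ be a positive rational that is a unit
at every prime of $S$. For distinct rationals $u,\xi$, the limit points of the
sequence $\xi+\gamma^l(u-\xi)$ include a neighbourhood of $u$ in
$\prod_{p\in S}\Q_p$.
\end{lemma}

\begin{proof}
Some power $\gamma^e\ne1$ lies in $\prod_{p\in S}(1+2p\Z_p)$. The $p$-adic
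logarithms identify this group with $\prod_{p\in S}2p\Z_p$, and send
$\gamma^e$ to a vector with no zero coordinate. The large positive integers
are dense in $G_S$, so the multiples of this vector accumulate at every point
of an open subgroup. Hence the limit points of $\gamma^l$ include a
neighbourhood of $1$.
\end{proof}

\begin{lemma}[Thinness]
\label{lem:thin}
Let a section $y$ be computed by a mix-automaton with $P$-smooth bases, and
let $\Pi$ be a $P$-smooth common multiple of these bases. There is $c>0$ such
that, for every state $q$, the set $Z(y_q)$ meets a fraction $O(e^{-cj})$ of
the cosets of $\Pi^jG$.
\end{lemma}

\begin{proof}
The first $j$ steps of the path of $z$ from $q$ depend only on $z\bmod\Pi^j$.
The random path enters a terminal component within $j$ steps with probability
$1-O(e^{-cj})$. So it suffices to prove that $Z(y_q)=\emptyset$ when $q$ lies
in a terminal component.

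Let $S$ be the set of primes dividing the bases of that component. Let $Y$ be
the projection of $Z(y_q)$ to $G_{P\setminus S}$, a closed set. The index map
$g$ of any loop at $q$ satisfies $g(Y)\subseteq Y$, by \eqref{eq:pullback}. It
permutes every finite quotient of $G_{P\setminus S}$, so $g(Y)=Y$. Take two
loops at $q$ with different first digits, with index maps $g,g'$. Then
$g\circ g'$ and $g'\circ g$ differ by a nonzero integer $t$. Hence $Y+t=Y$,
and so $Y$ is a union of cosets of the open subgroup $tG_{P\setminus S}$.

The path from $q$ of a point depends only on its coordinates in $S$, and
almost surely uses every edge of the component infinitely often. So every
nonempty open $O\subseteq G_S$ contains $f_w(G_S)$ for some path $w$ from $q$.
We may extend $w$ to a loop. Then $f_w(Z(y_q))$ is a subset of
$Z(y_q)\cap(O\times Y)$ that projects onto $Y$. Since $Z(y_q)$ is closed, it
contains the open set $G_S\times Y$. As it has empty interior, $Y=\emptyset$.
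\end{proof}

\subsection{Planes}
\label{app:planes}

A \emph{plane of type $S$} is a set $\{\zeta\}\times O\subseteq G$, where
$\zeta\in G_S$ and $O\subseteq G_{P\setminus S}$ is nonempty and open. A point
is a plane of type $P$. Fix $T\subseteq P$ of least cardinality such that
$Z(x)$ contains a plane of type $T$, and write $\bar T=P\setminus T$. Since
$Z(x)$ has empty interior, $T\ne\emptyset$. Index maps preserve the type of a
plane. So by \eqref{eq:pullback}, no section has in its singular set a plane
whose type is a proper subset of $T$.

For a section $y$, define the closed set
\[
F(y)=\{\zeta\in G_T:\{\zeta\}\times G_{\bar T}\subseteq Z(y)\}.
\]
Two consequences of \eqref{eq:pullback} will be used repeatedly.
\begin{enumerate}
\item[(F1)] If $\zeta\in F(y)\cap f(G_T)$, then
$f^{-1}(\zeta)\in F(y\circ f)$.
\item[(F2)] If $g$ is a symmetry of $y$ with $T$-smooth slope, then
$g(F(y))\subseteq F(y)$. This holds because $g$ is a bijection of
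$G_{\bar T}$.
\end{enumerate}

\begin{lemma}
\label{lem:loop}
There is a section $y$ with $F(y)\ne\emptyset$ that has a symmetry whose slope
is $T$-smooth and belongs to $\Lambda(A)$.
\end{lemma}

\begin{proof}
Take a plane $\{\zeta_0\}\times O\subseteq Z(x)$ of type $T$, and an index map
$f$ with $\bar T$-smooth slope such that $f(G_{\bar T})\subseteq O$. Then
$y=x\circ f$ has $F(y)\ne\emptyset$. Fix $\zeta\in F(y)$. Let $Q$ be the state
set of the automaton for $y$ obtained from $A$ by Lemma~\ref{lem:sections}.

Call a path $w$ from the initial state \emph{admissible} if
$\zeta\in f_w(G_T)$. If it ends at $q$, then
$\zeta_w=f_w^{-1}(\zeta)\in F(y_q)$ by (F1). Suppose that some admissible path
has $|Q|$ consecutive edges with $T$-smooth bases. These edges contain a loop,
and the sequence of the state at which it starts proves the lemma.

Suppose that there is no such path. Choose $u\in G_{\bar T}$ at random and
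follow the path of $(\zeta,u)$ for $j$ steps. Write its scale as $m=m_1m_2$,
where $m_1$ is $T$-smooth and $m_2$ is $\bar T$-smooth. Then
$m_2\ge2^{\lfloor j/|Q|\rfloor}$, and each admissible path of length $j$ and
scale $m$ has probability $1/m_2$. By \eqref{eq:count}, there are only
$j^{O(1)}$ possible pairs consisting of a scale and a last state. So some pair
$(m,q)$ is shared by at least $m_2/j^{O(1)}$ admissible paths of length $j$.

The integers $f_w(0)$ of these paths are distinct elements of $[m]$, and are
congruent modulo $m_1$. Thus, for two different paths $w,w'$ among them,
\[
m_2(\zeta_w-\zeta_{w'})=\frac{f_{w'}(0)-f_w(0)}{m_1}
\]
is a nonzero integer of absolute value less than $m_2$.

Let $\Pi$ be the product of all the bases of $A$ and $A'$, and let
$\Pi_1\ge2$ be its $T$-smooth part. Let $i$ be least with $\Pi_1^i\ge m_2$.
The points $\zeta_w\in F(y_q)$ are distinct modulo $\Pi_1^i$. Therefore
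$Z(y_q)$ meets a fraction at least $j^{-O(1)}$ of the cosets of $\Pi^iG$. But
$i$ grows at least linearly in $j$, so this contradicts Lemma~\ref{lem:thin}.
\end{proof}

\subsection{Symmetries along Planes}
\label{app:symmetries}

The minimality of $T$ restricts both the slopes and the centres of symmetries.

\begin{lemma}[Slopes]
\label{lem:slopes}
Let $y$ be a section with $F(y)\ne\emptyset$. Let $g$ be a symmetry of $y$
with $T$-smooth slope $k$ and centre $\xi$. Then:
\begin{enumerate}
\item every prime of $T$ divides $k$, and $\xi\in F(y)$;
\item if $g'$ is a symmetry of $y$ with $T$-smooth slope $k'$ and the same
centre, then $k$ and $k'$ are multiplicatively dependent.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Claim 1.} Let $S$ be the set of primes dividing $k$, and suppose that
$S\subsetneq T$. We first show:
\begin{quote}
$(\dagger)$ For every integer $n\ge1$ there is a modulus $h(n)$, coprime to
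$k$, such that $y$ is constant on the positive integers congruent to $n$
modulo $h(n)$.
\end{quote}
Consider the point $(\xi,n)\in G_S\times G_{P\setminus S}$, noting that
$n\ne\xi$. By Lemma~\ref{lem:orbits}, the closure of its orbit under $g$
contains a plane of type $S$. So this point is not in $Z(y)$, and $y$ is
ultimately periodic on a residue class around it. Hence there are an
$S$-smooth $h_1$ and an $h_2$ coprime to $k$ (not necessarily $P$-smooth) such
that $y$ is constant on the large integers congruent to $\xi$ modulo $h_1$ and
to $n$ modulo $h_2$. If $n'\ge1$ and $n'\equiv n\pmod{h_2}$, then $g^{l!}(n')$
is such an integer for large $l$, because $g$ permutes $\Z/h_2\Z$. Since
$y(g^{l!}(n'))=y(n')$, we obtain $(\dagger)$ with $h(n)=h_2$.

Next we show that membership in $Z(y)$ does not depend on the coordinates in
$S$. Let $(\zeta,u)\in G_S\times G_{P\setminus S}$ lie outside $Z(y)$. Then
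$y$ is ultimately periodic on the class of this point modulo some $P$-smooth
$m_1m_2$, with a period $h_1h_2$ divisible by $m_1m_2$. Here $m_1,h_1$ are
$S$-smooth and $m_2,h_2$ are coprime to $k$. Let $n\ge1$ satisfy
$n\equiv u\pmod{m_2}$. Choose a large $\tilde n$ with
\[
\tilde n\equiv\zeta\pmod{h_1},\qquad \tilde n\equiv n\pmod{h(n)h_2}.
\]
By $(\dagger)$, $y(n)=y(\tilde n)$, and the latter depends only on
$n\bmod h_2$. So $y$ is ultimately periodic on the whole class $u\bmod m_2$,
and $G_S\times\{u\}$ is disjoint from $Z(y)$.

Consequently, a plane of type $T$ in $Z(y)$ extends to a plane of type
$T\setminus S$ in $Z(y)$. This is impossible, so $S=T$. For $\zeta\in F(y)$,
we now have $g^l(\zeta)\to\xi$ in $G_T$. By (F2), $\xi\in F(y)$.

\emph{Claim 2.} Write $\max_{p\in T}v_p(k')/v_p(k)=i/j$, with positive
integers $i,j$. Then $\gamma=k^i/(k')^j$ is a $T$-smooth integer that is not
divisible by some prime of $T$. The classes of $g^i$ and $(g')^j$ are the
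classes of $\xi$ modulo $k^i$ and $(k')^j$. So $g^i=(g')^j\circ g''$ for an
index map $g''$ of slope $\gamma$, and
\[
y\circ g''=y\circ(g')^j\circ g''=y\circ g^i=y.
\]
By claim 1, $\gamma=1$.
\end{proof}

\begin{lemma}[Centres]
\label{lem:centres}
Let $k\in\Lambda(A)$ be $T$-smooth, and let $y$ be a section with
$F(y)\ne\emptyset$. All symmetries of $y$ whose slopes are powers of $k$ have
the same centre.
\end{lemma}

\begin{proof}
Suppose that $g_0,g_1$ are such symmetries with different centres. After
passing to iterates, they have the same slope $k_0$ and differ by a nonzero
integer $t$.

\emph{A centre in $G$.} We claim that some nonempty composition $g$ of $g_0$
and $g_1$ has its centre in $G$. The closure of these compositions in the
compact group of affine bijections of $G_{\bar T}$ is a closed subsemigroup,
and hence a subgroup. It contains translation by $t$, and therefore all
translations by elements of $tG_{\bar T}$. Choose $l\ge1$ with
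$g_0^l(0)\in tG_{\bar T}$. The subgroup then contains $u\mapsto k_0^lu$. A
composition $g(u)=\kappa u+b$ sufficiently close to this map satisfies
\[
v_p(b)\ge v_p(k_0^l-1)=v_p(\kappa-1)\qquad(p\in\bar T).
\]
Its centre $\xi=-b/(\kappa-1)$ is thus integral at the primes of $\bar T$. It
is integral at the primes of $T$ because they divide $\kappa$, by
Lemma~\ref{lem:slopes}. This proves the claim.

\emph{A second dilation at $\xi$.} Take the automaton for $y$ obtained from
$A'$ by Lemma~\ref{lem:sections}, and follow the path of $\xi\in G$. The
points $f_w^{-1}(\xi)$ along it are rationals between $-1$ and $0$. They lie
in $G$, so their denominators divide that of $\xi$. Some pair consisting of a
state and such a point therefore repeats. This gives index maps $f,g'$ with
\[
y\circ f\circ g'=y\circ f,\qquad \xi\in f(G),
\]
where $g'$ has centre $f^{-1}(\xi)$ and slope $a\in\Lambda(A')$. Write
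$f(G)=N_T\times N_{\bar T}$. By \eqref{eq:pullback},
\begin{equation}
\label{eq:local}
z\in Z(y)\iff\xi+a(z-\xi)\in Z(y)\qquad(z\in N_T\times N_{\bar T}).
\end{equation}

\emph{A plane of smaller type.} Consider the closed set
\[
F^*=\{\zeta\in N_T:\{\zeta\}\times N_{\bar T}\subseteq Z(y)\}.
\]
The map $g$ sends $N_T$ into itself and $N_{\bar T}$ onto itself, so
$g(F^*)\subseteq F^*$. By \eqref{eq:local}, if $\zeta\in N_T$ and
$\xi+a^j(\zeta-\xi)\in F^*$, then $\zeta\in F^*$.

Write $\max_{p\in T}v_p(a)/v_p(\kappa)=i/j$, with integers $i\ge0$ and
$j\ge1$, and put $\gamma=\kappa^i/a^j$. By independence, $\gamma\ne1$. The
number $\gamma$ is integral at all primes of $T$, and the set $T_0\subseteq T$
of primes at which it is a unit is nonempty. By the preceding paragraph, $F^*$
is mapped into itself by $\zeta\mapsto\xi+\gamma(\zeta-\xi)$.

At least one of $g_0,g_1$ has a centre $\xi^*\ne\xi$. By
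Lemma~\ref{lem:slopes} and (F2), $g^l(\xi^*)\in F^*$ for large $l$. This point
is a rational number different from $\xi$. Iterate the dilation by $\gamma$ on
it. The coordinates in $T\setminus T_0$ converge to $\xi$, while by
Lemma~\ref{lem:orbits} those in $T_0$ accumulate on an open set. So $Z(y)$
contains a plane of type $T\setminus T_0$, contrary to the choice of $T$.
\end{proof}

\subsection{Completion}
\label{app:end}

\begin{proof}[Proof of Proposition~\ref{prop:singular}]
By Lemma~\ref{lem:loop}, there is a section $y$ with $F(y)\ne\emptyset$ and a
symmetry $g$ of $T$-smooth slope $k\in\Lambda(A)$. Its centre $\xi$ lies in
$F(y)$, by Lemma~\ref{lem:slopes}. Take the automaton for $y$ obtained from
$A'$ by Lemma~\ref{lem:sections}, and follow the path of
$(\xi,1)\in G_T\times G_{\bar T}$. Let $f_j$ be the index map of its first $j$
edges, and let $m_j$ be the slope of $f_j$. Put $y_j=y\circ f_j$ and
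$\xi_j=f_j^{-1}(\xi)\in\Q$. By (F1), $F(y_j)\ne\emptyset$.

For each $j$, some iterate $g^l$ maps the class of $f_j$ into itself. Indeed,
modulo the $T$-smooth part of $m_j$, that class is the class of the fixed
point $\xi$. Modulo the $\bar T$-smooth part, $g$ is a permutation. Hence
$g^l\circ f_j=f_j\circ g_j$ for an index map $g_j$. It is a symmetry of $y_j$
with slope $k^l$ and centre $\xi_j$.

Choose times $j_1<j_2<\cdots$ at which the path visits one and the same state.
The sequences $y_{j_i}$ coincide. By Lemma~\ref{lem:centres}, the centres
$\xi_{j_i}$ all equal one rational number $\xi'$. Let $g'_i$ be the index map
of the loop between the times $j_i$ and $j_{i+1}$. Since
$f_{j_{i+1}}=f_{j_i}\circ g'_i$, it has centre $\xi'$. It is a symmetry of
$y_{j_i}$, and its slope lies in $\Lambda(A')$.

Let $p\in\bar T$. We have $f_{j_i}(\xi')=\xi$ and $1\in f_{j_i}(\Z_p)$, so
$1-\xi=m_{j_i}(z-\xi')$ for some $z\in\Z_p$. As $\xi\ne1$, this gives
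\[
v_p(m_{j_i})\le v_p(1-\xi)-\min\{0,v_p(\xi')\},
\]
a bound independent of $i$. So for large $i$, the slope of $g'_i$ is
$T$-smooth. Apply claim 2 of Lemma~\ref{lem:slopes} to the symmetries
$g_{j_i}$ and $g'_i$ of $y_{j_i}$. It shows that an element of $\Lambda(A')$
is multiplicatively dependent with $k\in\Lambda(A)$. This contradicts the
independence of $A$ and $A'$.
\end{proof}

\end{document}
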